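\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complexity One Pairs via Vector Fields]{A Short Proof that Complexity One Pairs are Cluster Type}
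\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enwright, Li and Y\'a\~nez proved that, on a rationally connected variety, index one and fine complexity at most one force a log Calabi--Yau pair $(X,B)$ to be cluster type. We give a short proof that uses neither the Minimal Model Program, nor the canonical bundle formula, nor the characterization of toric varieties by complexity. The units on $X\setminus B$ produce a vector field, the vector field produces a $\Gm$-action, and the quotient is a pair of the same kind in one dimension less. By induction, $X\setminus B$ contains an open algebraic torus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed and has characteristic zero.

A log pair $(X,B)$ on a normal projective variety has \textit{complexity}
$$c(X,B)=\dim X+\rank {\rm WDiv}_{\rm alg}(X)-|B|.$$
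Here $|B|$ adds up the coefficients of $B$, and ${\rm WDiv}_{\rm alg}(X)$ consists of the algebraic equivalence classes of Weil divisors. The \textit{fine complexity} $\overline{c}(X,B)\leq c(X,B)$ is a variant which only counts classes supported on $B$ (Definition~\ref{def:fine}). Brown, McKernan, Svaldi and Zong showed that a log Calabi--Yau pair with $\overline{c}(X,B)<1$ lives on a toric variety \cite[Theorem 1.2]{BMSZ18}. The borderline case is described by the following theorem of Enwright, Li and Y\'a\~nez, in terms of the cluster type pairs of \cite{EFM24} (Definition~\ref{def:cluster}).

\begin{introthm}[{\cite[Theorem 6]{ELY25}}]\label{introthm:ELY}
If $X$ is rationally connected, then every log Calabi--Yau pair $(X,B)$ of index one with $\overline{c}(X,B)\leq 1$ is cluster type.
\end{introthm}

The proof in \cite{ELY25}, which is the only one we know of, starts from a theorem of Moraga providing a tower of Mori fiber spaces on a crepant model of $(X,B)$. The tower is improved by running minimal model programs. It is then analyzed by means of the canonical bundle formula for generalized pairs, the equidimensional models of Abramovich and Karu, and the theorem of \cite{BMSZ18} quoted above.

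We prove Theorem~\ref{introthm:ELY} without these tools, working on $X$ itself. The definition of cluster type asks for a torus that embeds in $X$ away from a subset of codimension two. Our argument embeds the whole torus.

\begin{introthm}\label{introthm:torus}
Let $(X,B)$ be as in Theorem~\ref{introthm:ELY}, and let $n=\dim X$. Then $X\setminus B$ has an open subset isomorphic to $\Gm^n$.
\end{introthm}

The bound on the fine complexity gives $n-1$ multiplicatively independent units $u_1,\dots,u_{n-1}$ on $X\setminus B$. The index assumption gives an $n$-form $\omega$ with divisor $-B$. The proof then has three steps.
\begin{enumerate}
\item The $u_i$ are algebraically independent, because the Hodge filtration is strict (Lemma~\ref{lem:independent}).
\item The equation $\iota_\xi\omega=\dlog u_1\wedge\dots\wedge\dlog u_{n-1}$ defines a nonzero global vector field $\xi$ tangent to $B$. It follows that $\Gm$ acts on $(X,B)$ (Lemma~\ref{lem:action}).
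\item A GIT quotient $(Z,B_Z)$ of this action is log Calabi--Yau of index one and has at least $n-2$ independent units. The preimage of an open torus in $Z\setminus B_Z$ is an open torus in $X\setminus B$ (Lemma~\ref{lem:quotient}).
\end{enumerate}
Apart from resolution of singularities, the outside inputs are the basic properties of Deligne's Hodge filtration, the vanishing of $H^1(\oo)$ on a rationally connected variety, and classical facts about algebraic groups. They are stated in Section~\ref{sec:prelim}.

As in \cite{ELY25}, rational connectedness need not be assumed when the complexity itself is at most one. It is then supplied by \cite[Theorem 1.8]{BMSZ18}, which we use for this purpose only.

\begin{introcor}[\cite{ELY25}]\label{introcor:compl-one}
Every log Calabi--Yau pair $(X,B)$ of index one with $c(X,B)\leq 1$ is cluster type.
\end{introcor}

We do not revisit the results of \cite{ELY25} on Cox rings, absolute complexity and $T$-varieties.

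Several of our ingredients have precedents. The statement of Lemma~\ref{lem:independent} follows from Kawamata's theorem on the quasi-Albanese map \cite[Theorem 28]{Kaw81}. We prove it directly, and a related use of strictness for logarithmic forms can be found in \cite{BD25}. Zhu expressed a version of the fine complexity through the quasi-Albanese variety and, using the Minimal Model Program, characterized toric pairs in this way \cite[Lemma 1.5, Theorem 1.6]{Zhu25}. Our Lemma~\ref{lem:units} is an elementary relative of that formula. Logarithmic vector fields are a familiar way to recognize toric and semi-abelian compactifications \cite{Win04}. The fact that a logarithmic volume form rules out $\Ga$-actions goes back to Matsumura and Iitaka (see \cite{Hu18}). Torus quotients of log Calabi--Yau pairs are used in \cite{MYY24} and \cite[Section 5]{ELY25}. Finally, when $c(X,B)=1$, a $\Gm$-action is visible in the equation $x_1x_2=g$ found for the Cox ring in \cite{ELY25}. What we add is the observation that such an action can be produced at the outset, and that it reduces the theorem to an induction on the dimension.

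\section{Preliminaries}\label{sec:prelim}

This section translates the hypotheses and the conclusion of Theorem~\ref{introthm:ELY} into statements about forms and units. It also lists the classical results that we need.

\subsection{Log pairs}
Our conventions on pairs are those of \cite{KM98}. A pair $(X,B)$ with $X$ normal and projective and $B\geq 0$ is \textit{log Calabi--Yau of index one} if it is log canonical and $K_X+B\sim 0$. In that case $B$ is reduced. We allow $X$ to be a point.

\begin{definition}
A rational $n$-form $\sigma$ on an $n$-dimensional variety $X$ is \textit{logarithmic} if $\ord_E\sigma\geq -1$ for each prime divisor $E$ on each normal variety birational to $X$.
\end{definition}

We write $\dlog f=df/f$. Any form $\dlog f_1\wedge\dots\wedge\dlog f_n$ is logarithmic. Indeed, if $w$ is a local equation of $E$, then $\dlog f_i-\ord_E(f_i)\dlog w$ is regular at the generic point of $E$.

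\begin{remark}\label{rem:volume}
The condition $K_X+B\sim 0$ says that $B=-\divi_X\omega$ for a nonzero rational $n$-form $\omega$. The log pullback of $(X,B)$ under a proper birational morphism $Y\to X$ is then $(Y,-\divi_Y\omega)$. So, for $X$ normal and projective and $B\geq 0$, the pair $(X,B)$ is log Calabi--Yau of index one if and only if $B=-\divi_X\omega$ for a nonzero logarithmic form $\omega$. This form is unique up to a scalar, and we call it the \textit{volume form} of $(X,B)$.
\end{remark}

\subsection{Complexity}
Here we show that a pair of small fine complexity has many units.

\begin{definition}[{\cite[Definition 1.1]{BMSZ18}}]\label{def:fine}
A \textit{decomposition} $\Sigma$ of $B$ is an inequality $\sum a_iD_i\leq B$, where $a_i\geq 0$ and the $D_i$ are nonzero effective integral Weil divisors. Put $|\Sigma|=\sum a_i$, and let $\rho(\Sigma)$ be the rank of the span of the $D_i$ in ${\rm WDiv}_{\rm alg}(X)$. The \textit{fine complexity} $\overline{c}(X,B)$ is the infimum of $\dim X+\rho(\Sigma)-|\Sigma|$ over all decompositions.
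\end{definition}

\begin{definition}
A \textit{unit} of $(X,B)$ is an invertible regular function on $X\setminus B$. Taking divisors identifies $\oo(X\setminus B)^*/\kk^*$ with the lattice of principal divisors supported on $B$. We denote its rank by $r(X,B)$, and we call units \textit{independent} if their classes in this lattice are linearly independent.
\end{definition}

\begin{remark}\label{rem:rc}
Let $X$ be normal, projective and rationally connected, and let $Y\to X$ be a resolution. Then $Y$ is rationally connected, so $H^1(Y,\oo_Y)=0$ by \cite[IV.3.8]{Kol96} and Hodge symmetry. The Leray spectral sequence gives $H^1(X,\oo_X)=0$. Moreover, algebraically equivalent Weil divisors on $X$ are linearly equivalent. To see this, take the strict transform on $Y$ of a family of divisors over a smooth connected curve, use $\Pic^0(Y)=0$, and push forward.
\end{remark}

\begin{lemma}\label{lem:units}
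Let $(X,B)$ be a log pair with $B$ reduced and $X$ projective and rationally connected. Then $\overline{c}(X,B)\geq \dim X-r(X,B)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a decomposition $\sum a_iD_i\leq B$. Discarding the terms with $a_i=0$, we may assume that the $D_i$ are supported on $B$. Let $\Lambda$ be the group of divisors that they generate, and let $d$ be its rank. By linear algebra, there are $d$ components of $B$ such that an element of $\Lambda$ is determined by its coefficients along them. Each $D_i$ therefore has coefficient at least one along one of these components. Adding the coefficients of $\sum a_iD_i\leq B$ along the $d$ components gives $|\Sigma|\leq d$.

By Remark~\ref{rem:rc}, the kernel of $\Lambda\to{\rm WDiv}_{\rm alg}(X)$ consists of divisors of units. Hence $\rho(\Sigma)\geq d-r(X,B)\geq|\Sigma|-r(X,B)$.
\end{proof}

\subsection{Cluster type pairs}
We check that an open torus is all that is needed.

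\begin{definition}[\cite{EFM24,ELY25}]\label{def:cluster}
A log Calabi--Yau pair $(X,B)$ is \textit{cluster type} if it receives a crepant birational map $(T,B_T)\dashrightarrow(X,B)$ which contracts no divisor outside $B_T$, where $T$ is a projective toric variety and $B_T$ is its reduced toric boundary.
\end{definition}

\begin{lemma}\label{lem:torus-cluster}
Let $(X,B)$ be a log Calabi--Yau pair of index one. If $X\setminus B$ has an open subset $V\cong\Gm^n$, then $(X,B)$ is cluster type.
\end{lemma}

\begin{proof}
The volume form has neither zeros nor poles on $V$. Up to a scalar, it is therefore
$$\omega=x_1^{m_1}\cdots x_n^{m_n}\,\dlog x_1\wedge\dots\wedge\dlog x_n.$$
On $T=(\pp^1)^n\supset V$, its orders along $x_i=0$ and $x_i=\infty$ are $m_i-1$ and $-m_i-1$. As $\omega$ is logarithmic, all $m_i$ vanish, and so $\divi_T\omega=-B_T$. By Remark~\ref{rem:volume}, the map $(T,B_T)\dashrightarrow(X,B)$ is crepant. It is an open embedding on $T\setminus B_T$.
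\end{proof}

\subsection{The Hodge filtration}
The following is all the Hodge theory that we use.

\begin{theorem}[{\cite[2.3.5, 3.2.5, 3.2.13]{Del71}}]\label{thm:deligne}
Let $V$ be a smooth complex quasi-projective variety of dimension $n$. Then $H^n(V,\cc)$ carries a mixed Hodge structure, functorial in $V$, and the following hold:
\begin{enumerate}
\item taking de Rham classes is an isomorphism from the space of logarithmic $n$-forms that are regular on $V$ onto $F^nH^n(V,\cc)$, and
\item every morphism $\varphi\colon H'\to H$ of mixed Hodge structures is strict, that is, $\varphi(H')\cap F^pH=\varphi(F^pH')$ for all $p$.
\end{enumerate}
\end{theorem}

The space in (1) is usually written $H^0(\overline{V},\Omega^n_{\overline{V}}(\log D))$, where $\overline{V}$ is a smooth compactification with simple normal crossing boundary $D$.

\subsection{Group actions}\label{subsec:groups}
In this subsection $X$ is a normal, projective, rationally connected variety of dimension $n$, and $B$ is a reduced divisor. We record three standard facts.

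\begin{enumerate}
\item[(G1)] \textit{The identity component $\Aut^0(X,B)$ of the stabilizer of $B$ in $\Aut(X)$ is a linear algebraic group. Its Lie algebra is the space of derivations of $\oo_X$ that preserve the ideal $\oo_X(-B)$.}
\end{enumerate}
The stabilizer is a group scheme locally of finite type \cite{MO67}, with these derivations as its tangent space, and it is smooth because the characteristic is zero. Since $H^1(X,\oo_X)=0$, its identity component fixes the class of a very ample line bundle. So it is a subgroup of ${\rm PGL}_{N+1}$ for the corresponding embedding $X\subset\pp^N$.

\begin{enumerate}
\item[(G2)] \textit{Let $H=\Ga$ or $H=\Gm$ act faithfully on $X$, and let $L=\kk(X)^H$. Then $\kk(X)=L(t)$, where $t$ is transcendental over $L$ and $\lambda\in H$ acts by $t\mapsto t+\lambda$ or $t\mapsto\lambda t$, respectively.}
\end{enumerate}
Such an action is generically free, so this is Rosenlicht's cross-section theorem \cite[Theorem 10]{Ros56}.

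\begin{enumerate}
\item[(G3)] \textit{Let $\Gm$ act faithfully on $X$. Then some nonempty invariant open subset $X^s\subset X$ has a geometric quotient $\pi\colon X^s\to Z$ with $Z$ normal and projective. The morphism $\pi$ is affine and surjective, each fiber is a single one-dimensional orbit, and $\kk(Z)=\kk(X)^{\Gm}$.}
\end{enumerate}
Indeed, diagonalize the action on $\pp^N$, with weights $w_0\leq\dots\leq w_N$, and note that $w_0<w_N$. Use the fractional linearization with weights $w_i-w_0-\frac12$. None of these is zero, so a point is semistable if and only if it is stable, if and only if it has nonzero coordinates of both positive and negative weight. A general point of $X$ has this property, as $X$ lies in no hyperplane. Now (G3) follows from \cite[Theorems 1.10 and 2.1]{MFK94}.

\section{Complexity One Pairs and Torus Actions}

In this section $(X,B)$ is an $n$-dimensional log Calabi--Yau pair of index one with volume form $\omega$. Our goal is to turn $n-1$ independent units into a $\Gm$-action. We begin by showing that such units satisfy no polynomial relation.

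\begin{lemma}\label{lem:independent}
Independent units of $(X,B)$ are algebraically independent over $\kk$.
\end{lemma}

\begin{proof}
By the Lefschetz principle, we may take $\kk=\cc$. Suppose that there is a nontrivial polynomial relation. Dividing it by one of its terms, we obtain
$$1=v_1+\dots+v_k,$$
where each $v_i$ is a nonconstant unit. Since $X$ is normal and projective, $v_i$ vanishes along some component $B_i$ of $B$. Put
$$V=X_{\rm reg}\setminus B,\qquad V_i=X_{\rm reg}\setminus {\rm Supp}(B-B_i)\supset V,$$
and consider the sum of the restriction maps
$$\varphi\colon\bigoplus_{i=1}^kH^n(V_i,\cc)\longrightarrow H^n(V,\cc).$$
The form $v_i\omega$ is regular on $V_i$. It is closed because it is holomorphic of top degree, so it has a class in $H^n(V_i,\cc)$. Thus $[\omega]=\sum[v_i\omega]$ lies in the image of $\varphi$. By Theorem~\ref{thm:deligne}(1), the class $[\omega]$ is a nonzero element of $F^nH^n(V,\cc)$. By Theorem~\ref{thm:deligne}(2), it follows that $F^nH^n(V_i,\cc)\neq0$ for some $i$.

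Hence there is a nonzero logarithmic form $f\omega$ which is regular on $V_i$. Its divisor on $X$ is at least $-(B-B_i)$, which means that $\divi_Xf\geq B_i$. This is impossible on a projective variety.
\end{proof}

Next, we determine the shape of $\omega$ in the presence of a one-dimensional group.

\begin{lemma}\label{lem:shape}
Assume that $X$ is rationally connected. Let $H\subset\Aut^0(X,B)$ be isomorphic to $\Ga$ or $\Gm$, and let $L$ and $t$ be as in {\rm (G2)}. Then $H\cong\Gm$ and
$$\omega=\dlog t\wedge\eta,$$
where $\eta$ is a logarithmic $(n-1)$-form of the function field $L$.
\end{lemma}

\begin{proof}
Write $\omega=f(t)\,dt\wedge\eta_0$, with $f\in L(t)$ and $\eta_0$ a nonzero $(n-1)$-form of $L$. Each element of $H$ preserves $B$, so it multiplies $\omega$ by a scalar. The zeros and poles of $f$ in the algebraic closure of $L$ therefore form a finite $H$-invariant set. This set is empty if $H=\Ga$, and it is contained in $\{0\}$ if $H=\Gm$. Thus, for some $(n-1)$-form $\eta$ of $L$, we have
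$$\omega=dt\wedge\eta\quad\text{if }H=\Ga,\qquad\quad\omega=t^m\dlog t\wedge\eta\quad\text{if }H=\Gm.$$
Let $Z'$ be any normal model of $L$, and compute orders on $\pp^1\times Z'$. The first form has a double pole along $t=\infty$, so that case does not occur. The second has orders $m-1$ and $-m-1$ along $t=0$ and $t=\infty$, so $m=0$. Finally, $\ord_P\eta=\ord_{\pp^1\times P}\omega\geq-1$ for each prime divisor $P\subset Z'$.
\end{proof}

\begin{lemma}\label{lem:action}
Assume that $X$ is rationally connected, that $n\geq1$ and that $r(X,B)\geq n-1$. Then $\Aut^0(X,B)$ contains a subgroup isomorphic to $\Gm$.
\end{lemma}

\begin{proof}
Choose independent units $u_1,\dots,u_{n-1}$ and set
$$\beta=\dlog u_1\wedge\dots\wedge\dlog u_{n-1},$$
with $\beta=1$ if $n=1$. Since the characteristic is zero, Lemma~\ref{lem:independent} gives $\beta\neq0$.

Let $X^\circ$ be the open set on which both $X$ and $B$ are smooth. Its complement has codimension at least two. On $X^\circ$, the form $\beta$ is a section of $\Omega^{n-1}(\log B)$, while $\omega$ trivializes $\Omega^n(\log B)$. Contraction with $\omega$ is therefore an isomorphism
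$$T_{X^\circ}(-\log B)\xrightarrow{\ \sim\ }\Omega^{n-1}_{X^\circ}(\log B),$$
and $\beta=\iota_\xi\omega$ for a nonzero vector field $\xi$ on $X^\circ$ tangent to $B$. The sheaves $\oo_X$ and $\oo_X(-B)$ are reflexive, so $\xi$ extends to a derivation of $\oo_X$ preserving $\oo_X(-B)$.

By (G1), the linear algebraic group $\Aut^0(X,B)$ has positive dimension. It thus contains $\Ga$ or $\Gm$, and Lemma~\ref{lem:shape} excludes $\Ga$.
\end{proof}

\section{Complexity One and Cluster Type}

We now prove the results of the introduction. The following lemma is the inductive step.

\begin{lemma}\label{lem:quotient}
Let $(X,B)$ be an $n$-dimensional log Calabi--Yau pair of index one with $X$ rationally connected, and let $\Gm\subset\Aut^0(X,B)$. Take $\pi\colon X^s\to Z$ as in {\rm (G3)}, write $\omega=\dlog t\wedge\eta$ as in Lemma~\ref{lem:shape}, and put $B_Z=-\divi_Z\eta$. Then the following hold:
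\begin{enumerate}
\item $(Z,B_Z)$ is a log Calabi--Yau pair of index one,
\item $r(Z,B_Z)\geq r(X,B)-1$, and
\item if $W\subset Z\setminus B_Z$ is an open subset isomorphic to $\Gm^{n-1}$, then $\pi^{-1}(W)$ is disjoint from $B$ and isomorphic to $\Gm^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset Z$ be a prime divisor. The components of $\pi^{-1}(P)$ are invariant, a geometric quotient maps invariant closed sets to closed sets, and the fibers of $\pi$ are one-dimensional orbits. So $E_P=\pi^{-1}(P)_{\rm red}$ is a prime divisor, and every invariant prime divisor of $X^s$ has this form. On $\kk(Z)$ we have $\ord_{E_P}=e_P\ord_P$ for an integer $e_P\geq1$. We claim that
\begin{equation}\label{eq:key}
\ord_P\eta\geq0\quad\Longrightarrow\quad \ord_P\eta=0,\quad e_P=1,\quad E_P\not\subset B.
\end{equation}
Choose local coordinates $z_1,\dots,z_{n-1}$ at a general point of $P$ with $P=\{z_1=0\}$, and write $\eta=g\,\dlog z_1\wedge\dots\wedge\dlog z_{n-1}$. Then $\ord_Pg=\ord_P\eta+1$. The form $\omega/g=\dlog t\wedge\dlog z_1\wedge\dots\wedge\dlog z_{n-1}$ is logarithmic, and $\divi_X\omega=-B\leq0$. Hence
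$$0\geq\ord_{E_P}\omega\geq e_P(\ord_P\eta+1)-1.$$
If $\ord_P\eta\geq0$, the right-hand side is nonnegative. Both inequalities are then equalities, which proves \eqref{eq:key}.

(1) The divisor $B_Z$ is effective by \eqref{eq:key}, and $\eta$ is logarithmic by Lemma~\ref{lem:shape}. So Remark~\ref{rem:volume} applies.

(2) The group $\Gm$ preserves each component of $B$. It therefore preserves the divisor of any unit $u$, and so acts on $u$ through a character. The kernel of the resulting homomorphism $\oo(X\setminus B)^*/\kk^*\to\zz$ has rank at least $r(X,B)-1$. A unit $u$ in this kernel belongs to $\kk(Z)$. For $P\not\subset B_Z$, we have $\ord_Pu=\ord_{E_P}u=0$ by \eqref{eq:key}. Thus $u$ is a unit of $(Z,B_Z)$.

(3) The open set $V=\pi^{-1}(W)$ is normal and affine. Its invariant prime divisors are the $E_P\cap V$ with $P$ meeting $W$, and \eqref{eq:key} applies to every such $P$. Since the components of $B$ are invariant, $V\cap B=\emptyset$.

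The divisor of $t$ on $V$ is invariant, say $\sum m_PE_P|_V$. As $W$ is factorial, there is $h\in\kk(Z)^*$ whose divisor on $W$ is $\sum m_PP|_W$. All the $e_P$ involved equal one, so $s=t/h$ is invertible on $V$. The action grades the ring $\oo(V)$ by $\zz$. Its part of degree zero is $\oo(W)$, and $s$ is an invertible element of degree one. Therefore $\oo(V)=\oo(W)[s,s^{-1}]$, that is, $V\cong W\times\Gm\cong\Gm^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:torus}]
By Lemma~\ref{lem:units}, it is enough to prove the following statement: if $(X,B)$ is an $n$-dimensional log Calabi--Yau pair of index one, $X$ is rationally connected and $r(X,B)\geq n-1$, then $X\setminus B$ contains an open subset isomorphic to $\Gm^n$.

We argue by induction on $n$, the case $n=0$ being trivial. For $n\geq1$, Lemma~\ref{lem:action} gives a subgroup $\Gm\subset\Aut^0(X,B)$. Let $(Z,B_Z)$ be the pair of Lemma~\ref{lem:quotient}. The variety $Z$ has dimension $n-1$, and it is rationally connected because $X$ dominates it. By parts (1) and (2) of that lemma, $(Z,B_Z)$ is log Calabi--Yau of index one and $r(Z,B_Z)\geq n-2$. By induction, $Z\setminus B_Z$ contains an open subset $W\cong\Gm^{n-1}$. By part (3), $\pi^{-1}(W)$ is the required torus.
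\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:ELY}]
Combine Theorem~\ref{introthm:torus} and Lemma~\ref{lem:torus-cluster}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:compl-one}]
By \cite[Theorem 1.8]{BMSZ18}, if $(X,B)$ is a proper log canonical pair with $-(K_X+B)$ nef and $c(X,B)<\frac32$, then $X$ has a finite cover by a rational variety. So $X$ is rationally connected. Since $\overline{c}(X,B)\leq c(X,B)\leq1$, Theorem~\ref{introthm:ELY} applies.
\end{proof}

\begin{remark}
The construction can be followed by hand when $X=\pp^2$ and $B$ is the union of the conic $xy=1$ and the line at infinity. The unit is $u=xy-1$, the volume form is $\omega=dx\wedge dy/u$, and $\iota_\xi\omega=\dlog u$ gives $\xi=x\partial_x-y\partial_y$. We may take $t=x$, so that $\eta=\dlog u$, the quotient is $Z=\pp^1$, and $W=\{u\neq0,\infty\}$. In the affine plane, $X^s$ is the locus $y\neq0$. Then $h=u+1$ and $s=1/y$, and the torus is $\{y\neq0,\ xy\neq1\}$.
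\end{remark}

\end{document}
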